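# Reduction and mutation of modulated quivers with potentials without splitting conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguefack's reduction theorem for potentials over a symmetric algebra assumes that the trivial part splits, and in general it determines the reduced part only up to weak right-equivalence. We prove uniqueness up to right-equivalence over every commutative ground ring. We then remove the splitting hypothesis. Over any field, and more generally over any finite product of Henselian local rings, every potential is the direct sum of a trivial and a minimal potential, both unique up to right-equivalence. Mutation is then an involution on minimal potentials. Two converses show that the theorem is sharp: uniqueness fails over every other Noetherian ground ring, and "minimal" cannot be replaced by "reduced" over any inseparable symmetric algebra.

## 1. Introduction

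This paper determines how far the reduction theorem for modulated quivers with potentials extends. For quivers over a field the theorem is due to Derksen, Weyman and Zelevinsky [3, Thm 4.6]: a potential is the direct sum of a trivial and a reduced potential, both unique up to right-equivalence. This is what makes mutation well defined.

With skew-symmetrizable cluster algebras in view, versions have been proved for group species [2], for strongly primitive species [10] and for certain bimodules over semisimple algebras [1]. The widest framework is that of Nguefack [11], where the vertex algebra is any symmetric algebra over any commutative ring. Recent work uses it over perfect fields [14], or passes from orders to their fraction fields, over which the quadratic part can be split off [6].

### The framework and the method

Let $K$ be a symmetric algebra over a commutative ring $k$. A modulated quiver is given by a $K$-bimodule $B$, and a potential $W$ by a $K$-central element of order at least two in the complete tensor algebra of $B$. The cyclic derivatives of the quadratic part of $W$ span a subbimodule $B_{\rm triv}\subseteq B$.

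The reduction theorem [11, Thm 4.6] applies to *2-loop free* potentials for which $B_{\rm triv}$ is a direct summand of $B$. It produces a reduced potential, unique up to *weak* right-equivalence. That relation only remembers the Jacobian ideal; for example, it identifies $x^3$ and $2x^3$ over $\mathbb Q$. Uniqueness up to right-equivalence is obtained in [11, Thm 5.4] under three further hypotheses: $k$ is a field, $W$ is symmetric, and the cyclic derivative $\partial W$ splits onto its image.

These hypotheses are used to express a central element of the square of the Jacobian ideal in terms of $\partial W$. We avoid that step by keeping a formal variable in place of $\partial W$ until the end of the argument. The resulting Lemma 4.3 is a version of Tougeron's lemma [15] and of [3, Prop. 4.10].

If $B_{\rm triv}$ does not split, some quadratic terms cannot be removed, and uniqueness becomes a nonlinear form of Witt cancellation. We prove it by lifting Eichler's transformations [5] to symmetries of the whole potential. The closest earlier results concern quadratic forms in additive categories and over semiperfect rings [12, 7], and commutative power series over a field [9].

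### Main results and organization

Sections 2 and 3 set up a calculus for potentials. The first main result, Theorem 4.1, gives uniqueness of the reduced part up to right-equivalence with none of the three hypotheses above.

The second, Theorem 5.1, makes no assumption on $K$, $B$ or $W$. If $k$ is a finite product of Henselian local rings, then every potential is uniquely the sum of a trivial potential and a *minimal* one, meaning one without nonzero trivial summands. This covers inseparable field extensions, modular group algebras, the truncated polynomial rings of [8] and the vertex orders of [6].

Section 6 proves the two converses. By Theorem 6.1, all 2-loop free potentials over $K$ can be reduced if and only if $K$ is separable, even if one only asks to preserve the Jacobian algebra. By Theorem 6.2, the class of ground rings in Theorem 5.1 is the largest possible among Noetherian rings.

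Finally, Theorem 7.2 shows that mutation is an involution up to right-equivalence. Over a field it removes all the splitting and symmetry hypotheses of [11, Thm 7.4].

### Some perspectives

We do not define mutation at a vertex that carries a loop or meets a quadratic term of the minimal potential. We also do not treat non-degeneracy along sequences of mutations, or the converse of Theorem 5.1 for non-Noetherian rings.

### Conventions

Throughout, $k$ is a commutative ring and $(K,\mathfrak t)$ is a symmetric $k$-algebra, finitely generated and projective over $k$. Arrow bimodules, called simply *bimodules*, are $k$-central $K$-bimodules that are finitely generated and projective on each side. Morphisms are bimodule morphisms, $\otimes$ means $\otimes_K$, and $Z(M)$ is the set of $K$-central elements of $M$.

We call $k$ *Henselian* if it is a finite product of Henselian local rings. Fields, Artinian rings and complete local rings are Henselian.

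## 2. Casimir elements and cyclic permutations

Put $M^*=\operatorname{Hom}_k(M,k)$, with $(a\xi b)(m)=\xi(bma)$, and identify $M^{**}$ with $M$. There are unique morphisms $\mathfrak b:M^*\otimes M\to K$ and $\mathfrak b:M\otimes M^*\to K$ such that $\mathfrak t\mathfrak b(\xi,m)=\xi(m)=\mathfrak t\mathfrak b(m,\xi)$. They identify $M^*$ with both one-sided $K$-duals of $M$ [11, §2]. Hence $M^*$ is a bimodule, and $N^*\otimes M^*=(M\otimes N)^*$ through
$$(\eta\otimes\xi)(m\otimes n)=\mathfrak t\big(\mathfrak b(\xi,m)\,\mathfrak b(n,\eta)\big).\tag{2.1}$$
This identification is natural and compatible with double duals. It is also associative, since both bracketings give
$$(\zeta\otimes\eta\otimes\xi)(l\otimes m\otimes n)=\eta\big(\mathfrak b(\xi,l)\,m\,\mathfrak b(n,\zeta)\big).$$

An element of $Z(M_1\otimes\dots\otimes M_n)$ is therefore a $k$-multilinear form on $M_n^*\times\dots\times M_1^*$ that is $K$-balanced in each pair of *cyclically* consecutive arguments. Permuting the arguments cyclically defines
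$$\tau:Z(M_1\otimes M_2\otimes\dots\otimes M_n)\longrightarrow Z(M_2\otimes\dots\otimes M_n\otimes M_1).$$
The *Casimir element* $z_M\in Z(M\otimes M^*)$ is the form $(m,\xi)\mapsto\xi(m)$. Written in projective bases, these are the left permutation and the Casimir element of [11].

**Lemma 2.1.**

(a) *The map $\tau$ is natural in each factor, and $\tau^n=1$. Moving a factor $M\otimes N$ to the end is the same as moving $M$ and then $N$.*

(b) *We have $\tau z_M=z_{M^*}$, and $(\alpha\otimes1)z_M=(1\otimes\alpha^*)z_N$ for every $\alpha:M\to N$.*

(c) *The maps $f\mapsto(1\otimes f)z_M$ and $f\mapsto(f\otimes1)z_{M^*}$ are bijections from $\operatorname{Hom}(M^*,N)$ onto $Z(M\otimes N)$ and $Z(N\otimes M)$ respectively.*

(d) *Moving the factor $M$ to the end sends $z_{M\otimes N}$ to $z_N\otimes z_{M^*}$.*

*Proof.* Parts (a) and (b) are immediate for multilinear forms.

In (c), $(1\otimes f)z_M$ is the form $(\eta,\xi)\mapsto\eta(f\xi)$. Every $k$-bilinear form on $N^*\times M^*$ has this shape for a unique $k$-linear $f$, and the two balancing conditions say that $f$ is a bimodule morphism. Applying $\tau$ gives the second bijection.

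In (d), by (2.1), both elements take the value $\mathfrak t(\mathfrak b(\xi,m)\mathfrak b(n,\eta))$ at $(\xi,m,n,\eta)$. ∎

## 3. Potentials and their differential calculus

### 3.1. Series and substitutions

For a bimodule $E$ put
$$\widehat T(E)=\prod_{n\ge0}E^{\otimes n},\qquad P(E)=\prod_{n\ge1}Z(E^{\otimes n})/(1-\tau)Z(E^{\otimes n}).$$
A subscript $n$ denotes the component of degree $n$. A *potential* on $B$ is an element $W\in P(B)$ with $W_1=0$. This is a potential in the sense of [11], taken up to cyclic equivalence.

An *$M$-series* over $E$ is a morphism $a:M\to\prod_{n\ge1}E^{\otimes n}$. For $\alpha:L\to M$, the composite $a\alpha$ is an $L$-series. The product $ab$ of an $M$-series and an $N$-series is an $(M\otimes N)$-series. When $E$ is given as a direct sum, the inclusions of its summands are series, which we call *variables*.

For $w\in Z(M\otimes N)$, Lemma 2.1(a) gives $(b_j\otimes a_i)(\tau w)=\tau^i(a_i\otimes b_j)(w)$. Hence
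$$(ab)(w)=(ba)(\tau w)\quad\text{in }P(E).\tag{3.1}$$

An $M$-series $a$ extends to a continuous algebra morphism $\widehat T(M)\to\widehat T(E)$ fixing $K$, called a *substitution*. By (3.1) it induces a map $P(M)\to P(E)$. We write $S(a)$ for the image of an element $S\in P(M)$, or of a series $S$ over $M$.

A substitution is invertible exactly when its linear part is [11, Prop. 3.1]. It is *unitriangular* if its linear part is the identity. Potentials are *right-equivalent*, written $W\sim W'$, if $W'=W(a)$ for an invertible $a$. The direct sum $W\oplus W'$ is the potential $W(x)+W'(x')$ on $B\oplus B'$.

For an $M$-series $a$ and an $M^*$-series $b$, let $\langle a,b\rangle\in P(E)$ be the class of $(ab)(z_M)$. This pairing is bilinear and commutes with substitutions. By (3.1) and Lemma 2.1(b),
$$\langle a,b\rangle=\langle b,a\rangle,\qquad\langle a\alpha,b\rangle=\langle a,b\alpha^*\rangle\tag{3.2}$$
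whenever these expressions are defined.

### 3.2. Division and the Taylor formula

**Lemma 3.1.** *Let $S(x,y)$ be a potential on $E\oplus M$ with $S(x,0)=0$.*

(a) *There is an $M^*$-series $r(x,y)$ with $S=\langle y,r\rangle$. It may be chosen separately for each multihomogeneous component of $S$, the degree in $y$ dropping by one.*

(b) *If $S$ has degree exactly one in $y$, there is exactly one such $r$ not involving $y$.*

*Proof.* The module $Z((E\oplus M)^{\otimes n})$ is the direct sum of the $Z(\omega)$, where $\omega$ runs over the words of length $n$ in $E$ and $M$, read as tensor products. The map $\tau$ permutes these summands. So $P(E\oplus M)$ is a product over cyclic words. The factor of a cyclic word with representative $\omega$ is the module of coinvariants of $Z(\omega)$ under the rotations fixing $\omega$.

If $M$ occurs in the word, choose a representative beginning with $M$ and apply Lemma 2.1(c). This gives (a). If $M$ occurs once, that representative is unique and no nontrivial rotation fixes it. This gives (b). ∎

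For a potential $W$ on $B$, there is thus a unique $B^*$-series $\partial W$ such that
$$W(x+y)=W(x)+\langle y,\partial W(x)\rangle+\Theta(x,y),\tag{3.3}$$
where every term of $\Theta$ has degree at least two in $y$. The quadratic part of $\Theta$ is $W_2(y)$.

Rotating $y$ to the front shows that $\partial W_n$ corresponds to $\sum_{i<n}\tau^iW_n$ under Lemma 2.1(c). So $\partial W$ is the cyclic derivative of [11]. The *Jacobian algebra* $\mathcal J(W)$ is the quotient of $\widehat T(B)$ by the closed ideal generated by the image of $\partial W$. It contains $K$ and has an augmentation onto $K$. Right-equivalences induce isomorphisms of these augmented $K$-rings [11, Thm 4.5].

### 3.3. Trivial, reduced and minimal potentials

A quadratic potential on $B$ has the form $q=\langle x,xg\rangle$ for some $g:B^*\to B$. By (3.2), $\partial q=xh$ with $h=g+g^*$, and
$$q(a+b)=q(a)+q(b)+\langle a,bh\rangle.\tag{3.4}$$
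We call $h$ the *Hessian* of $q$, and call $q$ *nondegenerate* if $h$ is invertible. In that case $\mathcal J(W\oplus q)=\mathcal J(W)$ for every $W$.

The Hessian of an arbitrary potential $W$ is that of $W_2$, and its image is $B_{\rm triv}$. The linear part $\theta$ of a right-equivalence is a right-equivalence of the quadratic parts, and it changes $h$ into $\theta h\theta^*$. In particular, it preserves $B_{\rm triv}$.

**Definition 3.2.** Let $\mathsf H(U)$ be the potential $\langle u,v\rangle$ on $U\oplus U^*$. A quadratic potential is *trivial* if it is right-equivalent to some $\mathsf H(U)$. A potential $W$ on $B$ is called:

- *reduced* if $W_2=0$;
- *minimal* if $W\sim W'\oplus\mathsf H(U)$ implies $U=0$;
- *split* if $B_{\rm triv}$ is a direct summand of $B$ and $W_2\in P(B_{\rm triv})$;
- *2-loop free* if $W_2$ is the image of some $\mathsf H(U)$ under an embedding $U\oplus U^*\to B$ that splits as a map of left modules and as a map of right modules.

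The modulated quivers with potentials of [11] are the pairs $(B,W)$ with $W$ 2-loop free. For these, $B_{\rm triv}=U\oplus U^*$, and "split" is the hypothesis of [11, Thm 4.6].

Note that $\mathsf H(U)\sim\mathsf H(U^*)$ and $\mathsf H(U\oplus V)=\mathsf H(U)\oplus\mathsf H(V)$. If $q$ is nondegenerate, then $q\oplus(-q)$ is trivial, because
$$q(x+u)-q(x)=\langle u,\;xh+ug\rangle.\tag{3.5}$$

## 4. Reduction over an arbitrary ground ring

**Theorem 4.1.** *Let $k$ be any commutative ring. Every split potential $W$ is right-equivalent to $W_{\rm red}\oplus q$, with $W_{\rm red}$ reduced and $q$ quadratic and nondegenerate. The right-equivalence classes of $W_{\rm red}$ and $q$ depend only on that of $W$. If $W$ is 2-loop free, then $q$ is trivial.*

Existence comes from the following lemma, proved by the successive approximation of [3, 11].

**Lemma 4.2.** *Let $W(x,y)$ be a potential on $B\oplus C$ with $W_2=W_2(x,0)+q(y)$, where $q$ is nondegenerate. Then $W\sim V\oplus q$ for a potential $V$ on $B$ with $V_2=W_2(x,0)$. In particular, a potential is minimal if and only if its quadratic part is.*

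*Proof.* By Lemma 3.1 we can write $W=V(x)+q(y)+\langle y,r\rangle$ with $r$ of order at least $n$, starting from $n=2$. Let $h$ be the Hessian of $q$, and substitute $y-rh^{-1}$ for $y$. By (3.4), the result is $V(x)+q(y)$ plus terms of order at least $2n$.

The result therefore has the same shape as before, with $V$ changed in order at least $2n$ and with a new $r$ of order at least $2n-1>n$. Iterating, the composite substitutions converge to a unitriangular one with the required property. ∎

**Lemma 4.3.** *Let $W$ be a potential on $B$. Let $R(x,\xi)$ be a potential on $B\oplus B^*$ all of whose terms have degree at least two in $\xi$. If $W_2=0$ or $R_2=0$, then $W\sim W+R(x,\partial W)$.*

*Proof.* With $\Theta$ as in (3.3), we construct a $B$-series $a(x,\xi)$ such that $a(x,0)=0$ and
$$\langle a,\xi\rangle+\Theta(x,a)=R(x,\xi).\tag{4.1}$$

The component of degree $n+1$ of $\Theta(x,a)$ involves only $a_1,\dots,a_n$. It can involve $a_n$ only through $W_2$, applied to $a_n$ together with $a_1$. If $W_2=0$, there is no such contribution. If $R_2=0$, we take $a_1=0$; this solves (4.1) in degree two, and again there is no such contribution.

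So in degree $n+1$, equation (4.1) prescribes $\langle a_n,\xi\rangle$ in terms of $R$ and $a_1,\dots,a_{n-1}$. By induction, every term of the prescribed element has degree at least two in $\xi$. Lemma 3.1(a) then gives a solution $a_n$ with $a_n(x,0)=0$.

Now substitute $\partial W$ for $\xi$ in (4.1). By (3.3),
$$W\big(x+a(x,\partial W)\big)=W+R(x,\partial W).$$
The component $a_1$ involves only $\xi$, and either $a_1=0$ or $\partial W$ has order at least two. Hence $x+a(x,\partial W)$ is unitriangular. ∎

**Proposition 4.4.** *Let $W,W'$ be potentials on $B,B'$, and let $q,q'$ be nondegenerate quadratic potentials on $C,C'$. Let $x,y$ be the variables of $B'\oplus C'$. Suppose that a $B$-series $f$ and a $C$-series $p$ satisfy*
$$W(f)+q(p)=W'(x)+q'(y),\qquad f_1=x\alpha+y\beta,\qquad p_1=y\delta,\tag{4.2}$$
*with $\alpha$ and $\delta$ invertible. If $W_2=0$ or $\beta=0$, then $W\sim W'$.*

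*Proof.* The substitution $f(x,0)$ is invertible. Substituting its inverse for $x$ replaces $W'$ by a right-equivalent potential. So we may assume that $B'=B$ and $f(x,0)=x$.

Put $p^0=p(x,0)$. Let $f^1,p^1$ be the parts of $f,p$ of degree one in $y$, and let $h$ be the Hessian of $q$. The parts of (4.2) of degrees zero and one in $y$ are
$$W'=W+q(p^0),\qquad\langle f^1,\partial W\rangle+\langle p^1,p^0h\rangle=0.\tag{4.3}$$

Introduce new variables $\xi$ for $B^*$ and $w$ for $C$. By Lemma 3.1(b), there is a unique $C'^*$-series $F(x,\xi,w)$ with
$$\langle f^1,\xi\rangle+\langle p^1,wh\rangle=\langle y,F(x,\xi,w)\rangle.$$
The same uniqueness, together with (4.3), gives
$$F(x,0,0)=0,\qquad F(x,\partial W,p^0)=0,\qquad F_1=\xi\beta^*+wh\delta^*.$$

Since $h\delta^*$ is invertible, so is the substitution $(x,\xi,F)$. Hence there is a $C$-series $G$ with
$$G\big(x,\xi,F(x,\xi,w)\big)=w.$$
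Specializing $(\xi,w)$ to $(0,0)$ and to $(\partial W,p^0)$ gives
$$G(x,0,0)=0,\qquad p^0=G(x,\partial W,0).$$
Moreover, the linear part of $G(x,\xi,0)$ is $-\xi\beta^*(h\delta^*)^{-1}$.

Put $R(x,\xi)=q(G(x,\xi,0))$. All its terms have degree at least two in $\xi$, and $R_2=0$ if $\beta=0$. By (4.3), $W'=W+R(x,\partial W)$, so Lemma 4.3 applies. ∎

*Proof of Theorem 4.1.* Let $q$ be $W_2$, regarded as a potential on $B_{\rm triv}$. Its Hessian is surjective and equal to its own dual, hence also injective. So $q$ is nondegenerate, and it is trivial if $W$ is 2-loop free. Lemma 4.2 gives the decomposition.

For uniqueness, take a right-equivalence $(f,p)$ from $V\oplus q$ on $B\oplus C$ to $V'\oplus q'$ on $B'\oplus C'$, where $V,V'$ are reduced and $q,q'$ are nondegenerate. Its linear part preserves the images of the Hessians, so it maps $C$ onto $C'$. It therefore has the form (4.2), with $\alpha$ and $\delta$ invertible. The quadratic terms give $q(y\delta)=q'(y)$, and Proposition 4.4 gives $V\sim V'$. ∎

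## 5. Reduction without splitting conditions

**Theorem 5.1.** *Let $k$ be Henselian, for instance a field, and let $K$ be any symmetric $k$-algebra.*

(1) *Every potential $W$ is right-equivalent to $W_{\min}\oplus W_{\rm triv}$, with $W_{\min}$ minimal and $W_{\rm triv}$ trivial. The right-equivalence classes of both summands depend only on that of $W$, and $\mathcal J(W)\cong\mathcal J(W_{\min})$.*

(2) *If $W\oplus q\sim W'\oplus q$, where $W,W'$ are arbitrary potentials and $q$ is quadratic and nondegenerate, then $W\sim W'$.*

Reduced potentials are minimal, so $W_{\min}\sim W_{\rm red}$ under the hypotheses of [11, Thm 4.6].

The proof occupies the rest of this section. We use the equivalence of the following conditions on a local ring $k$ [13, Ch. I]:

- $k$ is Henselian;
- every commutative module-finite $k$-algebra is a finite product of local rings;
- $k[s]/(f)$ is a finite product of local rings for every monic polynomial $f$.

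For Henselian $k$, the *size* of a bimodule is the sum of its ranks over the local factors of $k$. It is additive, and positive on nonzero bimodules.

**Lemma 5.2.** *Let $k$ be Henselian and let $M$ be a bimodule.*

(a) *For $\pi\in\operatorname{End}(M)$, the ring $k[\pi]$ is a finite product of local rings, and $k[\pi]\cap\operatorname{rad}\operatorname{End}(M)\subseteq\operatorname{rad}k[\pi]$.*

(b) *$M$ is a finite direct sum of bimodules with local endomorphism rings. In particular, the Krull–Schmidt theorem holds.*

*Proof.* By Cayley–Hamilton, every endomorphism of $M$ is integral over $k$. So $k[\pi]$ is module-finite, and $\varphi^{-1}\in k[\varphi]$ for every automorphism $\varphi$. These two facts give (a).

By induction on size, $M$ is a finite sum of indecomposables. If $M$ is indecomposable, each $k[\pi]$ is local, so $\pi$ or $1-\pi$ is invertible. Thus $\operatorname{End}(M)$ is local. ∎

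The next two statements hold over any $k$. The first lifts Eichler's transformations.

**Lemma 5.3.** *Let $W$ be a potential on $B$ with Hessian $h$. Suppose that $\alpha:B\to U$ and $\gamma:U^*\to U$ satisfy $W_2(u\alpha)+\langle u,u\gamma\rangle=0$. Then $W(x)+\langle u,v\rangle$ is fixed by an invertible substitution $E_{\alpha,\gamma}$ with linear part*
$$(x+u\alpha,\;\;u,\;\;v+u\gamma-xh\alpha^*).$$
*For every $\alpha$ there exists such a $\gamma$.*

*Proof.* The potential $W(x+u\alpha)-W(x)$ vanishes at $u=0$. By (3.4), its quadratic part is $\langle u,xh\alpha^*-u\gamma\rangle$. By Lemma 3.1(a), it equals $\langle u,r(x,u)\rangle$ for some $r$ with $r_1=xh\alpha^*-u\gamma$. Take $E_{\alpha,\gamma}=(x+u\alpha,\,u,\,v-r)$.

For the last assertion, write $W_2=\langle x,xg\rangle$ and take $\gamma=-\alpha g\alpha^*$. ∎

The roles of $u$ and $v$ can be exchanged. For $\alpha':B\to U^*$ and $\sigma:U\to U^*$ with $W_2(v\alpha')+\langle v\sigma,v\rangle=0$, we obtain a symmetry $E'_{\alpha',\sigma}$ with linear part
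$$(x+v\alpha',\;\;u+v\sigma-xh\alpha'^*,\;\;v).$$

**Proposition 5.4.** *If $\operatorname{End}(U)$ is local and $W\oplus\mathsf H(U)\sim W'\oplus\mathsf H(U)$, then $W\sim W'$.*

*Proof.* Call an invertible substitution $(f,a,b)$ a *solution* if
$$W(f)+\langle a,b\rangle=W'(x)+\langle u,v\rangle.\tag{5.1}$$
If an invertible substitution $E$ fixes $W\oplus\mathsf H(U)$, then $E(f,a,b)$ is again a solution. We use this to make the linear part block diagonal.

Write the linear part of the current solution at $x=0$ as
$$(u\alpha+v\alpha',\;\;u\beta+v\beta',\;\;u\gamma+v\gamma').$$
Let $h$ be the Hessian of $W$. By (3.2) and Lemma 3.1(b), the quadratic terms of (5.1) containing both $u$ and $v$ give
$$\alpha h\alpha'^*+\beta\gamma'^*+\gamma\beta'^*=1\quad\text{in }\operatorname{End}(U).\tag{5.2}$$

*Step 1: we may assume $\beta=1$.* If $\beta$ is invertible, replace $(a,b)$ by $(a\beta^{-1},b\beta^*)$. If $\gamma$ is invertible, replace it instead by $(b\gamma^{-1},a\gamma^*)$. Both changes preserve $\langle a,b\rangle$ and make $\beta=1$.

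Suppose that neither is invertible. Since $U^*$ is indecomposable, $\gamma:U^*\to U$ is not a split epimorphism. So $\gamma\sigma$ is a non-unit for every $\sigma:U\to U^*$. As $\operatorname{End}(U)$ is local, (5.2) shows that $\alpha h\alpha'^*$ is a unit. Choose $\sigma$ such that $E'_{\alpha',\sigma}$ is defined, and apply this symmetry. It replaces $\beta$ by the unit $\beta+\gamma\sigma-\alpha h\alpha'^*$, which returns us to the first case.

*Step 2: we may also assume $\alpha=0$ and $\gamma=0$.* At $x=v=0$, the quadratic part of (5.1) reads $W_2(u\alpha)+\langle u,u\gamma\rangle=0$. Thus $E_{\alpha,\gamma}$ is defined, and its linear part sends $(0,u,0)$ to $(u\alpha,u,u\gamma)$. Apply its inverse.

Now $f_1$, $a_1-u$ and $b_1$ do not involve $u$. The quadratic terms of (5.1) of degree one in $u$ give $\langle u,b_1\rangle=\langle u,v\rangle$. Hence $b_1=v$.

*Step 3.* At $x=u=0$ we now get $W_2(v\alpha')+\langle v\beta',v\rangle=0$. Thus $E'_{\alpha',\beta'}$ is defined, and its linear part sends $(0,u,v)$ to $(v\alpha',u+v\beta',v)$. After applying its inverse, the linear part of the solution has the form $(x\theta,\,u+x\lambda,\,v)$, with $\theta$ invertible.

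The quadratic terms of (5.1) containing both $x$ and $v$ give $\lambda=0$. The linear part is now block diagonal, so Proposition 4.4 gives $W\sim W'$. ∎

It remains to locate trivial summands in a direct sum. The argument works modulo the radical, in the spirit of [12].

**Lemma 5.5.** *Let $k$ be Henselian and $U$ indecomposable. Let $q,q'$ be quadratic potentials on $B,C$ such that $\mathsf H(U)$ is, up to right-equivalence, a direct summand of $q\oplus q'$. If neither $U$ nor $U^*$ is isomorphic to a direct summand of $C$, then $q$ is not minimal.*

*Proof.* Put $D=U\oplus U^*$, with variable $y$. We have $\mathsf H(U)=\langle y,yg_0\rangle$, where $g_0:D^*=U^*\oplus U\to D$ is the identity on $U^*$ and zero on $U$. Thus $g_0(g_0+g_0^*)^{-1}$ is idempotent.

Projection onto the summand $\mathsf H(U)$ gives $\rho:B\to D$ and $\sigma:C\to D$ with $q(y\rho)+q'(y\sigma)=\mathsf H(U)$. If $g'$ represents $q'$, then
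$$q(y\rho)=\langle y,yg\rangle,\qquad g=g_0-\sigma g'\sigma^*.$$
An endomorphism of $D=U\oplus U^*$ that factors through $C$ has no invertible matrix entry, so it lies in $\operatorname{rad}\operatorname{End}(D)$. Consequently $h=g+g^*$ is invertible, and $\pi=gh^{-1}$ is idempotent modulo the radical.

*The potential $q(y\rho)$ is trivial.* By Lemma 5.2(a), exactly one of $\pi$ and $1-\pi$ is a unit in each local factor of $k[\pi]$. Let $\epsilon\in k[\pi]$ be the sum of the identities of the factors in which $\pi$ is a unit.

The anti-automorphism $\varphi^\dagger=h\varphi^*h^{-1}$ of $\operatorname{End}(D)$ satisfies $\pi^\dagger=g^*h^{-1}=1-\pi$. It therefore preserves $k[\pi]$ and exchanges the two kinds of factors, so $\epsilon^\dagger=1-\epsilon$. It follows that
$$\epsilon g\epsilon^*=\epsilon\pi\epsilon^\dagger h=0,$$
and likewise for $1-\epsilon$. With respect to $D=\epsilon D\oplus(1-\epsilon)D$, the potential $q(y\rho)$ thus has the form $\langle y',y''\kappa\rangle$. Here $\kappa$ is invertible because $h$ is, so the potential is trivial.

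*It is a direct summand of $q$.* Let $h_q$ be the Hessian of $q$, so that $h=\rho h_q\rho^*$. Then $\iota=h_q\rho^*h^{-1}$ is a section of $\rho$. The idempotent $\varpi=\iota\rho$ satisfies
$$(1-\varpi)h_q\varpi^*=(1-\varpi)\iota h\iota^*=0.$$
By (3.2) and (3.4), $q(x)=q(x\varpi)+q(x(1-\varpi))$. The first summand is a copy of $q(y\rho)$ on $\iota D\ne0$. ∎

*Proof of Theorem 5.1.* For (2), add $-q$ to both sides. By (3.5) and Lemma 5.2(b), $q\oplus(-q)$ is a sum of potentials $\mathsf H(U)$ with $\operatorname{End}(U)$ local. Proposition 5.4 cancels them one at a time.

In (1), existence follows by induction on size, and the assertion on Jacobian algebras follows from Section 3. For uniqueness, suppose that
$$V\oplus\mathsf H(U)\sim V'\oplus\mathsf H(U')$$
with $V,V'$ minimal. We induct on the size of $U\oplus U'$, the case of size zero being clear.

By symmetry we may assume that $U$ has an indecomposable summand $U_0$. Then $\mathsf H(U_0)$ is a summand of $V'_2\oplus\mathsf H(U')$, and $V'_2$ is minimal by Lemma 4.2. By Lemma 5.5, $U_0$ or $U_0^*$ is a summand of $U'\oplus U'^*$. By Krull–Schmidt and duality, one of them is a summand of $U'$.

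So both $\mathsf H(U)$ and $\mathsf H(U')$ are the sum of $\mathsf H(U_0)$ and a trivial potential. Cancel $\mathsf H(U_0)$ by (2). The induction hypothesis then gives $V\sim V'$ and $\mathsf H(U)\sim\mathsf H(U')$. ∎

**Remark 5.6.** Minimality is easy to test when there are no loops. Suppose $1=\sum e_i$ with orthogonal central idempotents $e_i$ such that $e_iBe_i=0$. Then $W_2=\sum_{i<j}\langle x_{ij},x_{ji}g_{ij}\rangle$ for unique morphisms $g_{ij}:(e_iBe_j)^*\to e_jBe_i$. Direct sum decompositions of $W_2$ are those of the family $(g_{ij})$. So $W$ is minimal exactly when no $g_{ij}$ has an isomorphism between nonzero bimodules as a direct summand.

## 6. Counterexamples in the inseparable context

The examples of [11, §6] show that a non-split potential sometimes has the same Jacobian algebra as a reduced one. This fails for some potential over every inseparable $K$. The mechanism is the one behind hereditary algebras that are not tensor algebras [4].

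**Theorem 6.1.** *For a symmetric algebra $K$ over any commutative ring $k$, the following are equivalent.*

(a) *$K$ is separable over $k$.*

(b) *Every 2-loop free potential over $K$ is split.*

(c) *The Jacobian algebra of every 2-loop free potential over $K$ is isomorphic, as an augmented $K$-ring, to that of a reduced potential.*

*Proof.* Assume (a), and let $\sum a_i\otimes b_i$ be a separability idempotent. A right-linear retraction $r:B\to B_{\rm triv}$ gives the bimodule retraction $m\mapsto\sum a_i\,r(b_im)$. This proves (b). Theorem 4.1 shows that (b) implies (c).

Assume (c). Let $M=K\otimes_kK$ with the outer actions, and let $z\in Z(M)$ be the Casimir element of $(K,\mathfrak t)$. The left-linear map $1\otimes\mathfrak t$ and the right-linear map $\mathfrak t\otimes1$ both send $z$ to $1$. So $Kz\cong K$ is a direct summand of $M$ on each side.

Let $Kx$ and $Ky$ be copies of the bimodule $K$, and consider
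$$B=M\oplus Kx\oplus Ky,\qquad W=y(z-x^2).$$
This potential is 2-loop free. Its derivatives along $M^*$ span $Ky$, those along $(Ky)^*$ span $K(z-x^2)$, and the others lie in the ideal generated by $y$. Hence
$$A:=\mathcal J(W)=\widehat T(M\oplus Kx)\big/\overline{(z-x^2)}.$$

Give $x$ weight one and $M$ weight two. The component of weight two of $A$ is $(M\oplus Kx^2)/K(z-x^2)\cong M$. If $I$ is the augmentation ideal, then $Kz\subseteq I^2$, and the projection onto weight two maps $I^2$ into $Kz$.

The Jacobian ideal of a reduced potential lies in the square of the arrow ideal. So (c) provides a bimodule retraction $I\to I^2$. The composite $M\to I\to I^2\to Kz$ is then a retraction onto $Kz$. Thus $K$ is a bimodule summand of $K\otimes_kK$, which is (a). ∎

**Theorem 6.2.** *Let $k$ be Noetherian and not Henselian. Then there are a commutative symmetric $k$-algebra $K$ and minimal, 2-loop free, quadratic potentials $W,W'$ over $K$ such that*
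$$W\oplus\mathsf H(K)\sim W'\oplus\mathsf H(K),\qquad W\not\sim W'.$$
*Hence, for Noetherian $k$, each part of Theorem 5.1 holds for all symmetric $k$-algebras if and only if $k$ is Henselian.*

*Proof. The algebra.* There is a commutative symmetric $k$-algebra $L$ that is not a finite product of local rings. Indeed, either $L=k$ will do, or $k$ has a non-Henselian local factor $k_1$ and we take a suitable $k_1[s]/(f)$ with $f$ monic. Such a quotient is symmetric, with the coefficient of $s^{\deg f-1}$ as trace.

If each irreducible component of $\operatorname{Spec}L$ had only one closed point, then components with different closed points would be disjoint, and $L$ would be a finite product of local rings. So some prime $\mathfrak p$ lies in two distinct maximal ideals $\mathfrak m$ and $\mathfrak n$. Passing to a direct factor, we may assume that $\operatorname{Spec}L$ is connected.

Choose $a\in\mathfrak m$ and $b\in\mathfrak n$ with $a+b=1$. Then $ab\notin\mathfrak p$. Put
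$$K=L[s]/(s^2-abs),\qquad\Delta=2s-ab,\qquad\text{so that }\Delta^2=a^2b^2.$$
The algebra $K$ is symmetric over $L$, hence over $k$. Its spectrum is connected, being the union of two copies of $\operatorname{Spec}L$ that meet. We keep the names $\mathfrak p,\mathfrak m,\mathfrak n$ for the inverse images of these ideals under $s\mapsto0$. Then $\Delta\in\mathfrak m\cap\mathfrak n$ and $\Delta\notin\mathfrak p$.

*The bimodules.* Give $K^n$ equal left and right actions. For $c\in K^n$, let $B_c$ be the left module $K^n\oplus Kw$, with the $L$-central right action that extends the one on $K^n$ by
$$ws=(ab-s)w+c.$$
Since $(ab-s)^2=ab(ab-s)$, we have $(ws)s=ab\,(ws)$, so this action is well defined. Both $K^n$ and $B_c/K^n$ are free on each side. The formula
$$\rho(m)=sm+ms-abm$$
defines a morphism $B_c\to K^n$ that sends $w$ to $c$ and is multiplication by $\Delta$ on $K^n$. This formula commutes with all bimodule morphisms. Replacing $w$ by $w+c_0$, with $c_0\in K^n$, gives an isomorphism $B_{c+\Delta c_0}\cong B_c$ that is the identity on $K^n$.

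Let $x,y$ be a basis of $K^2$, and put $c=a^4x+b^4y$. Let $W$ be the potential $xy$ on $B_x$, and let $W'$ be the potential $xy$ on $B_c$. Both are 2-loop free, with $B_{\rm triv}=K^2$. Note that quadratic potentials on $K^n$ are ordinary commutative quadratic forms over $K$.

*Minimality.* A nonzero trivial summand of $W'$ is carried by a direct summand $U\oplus U^*$ of $B_c$ contained in $K^2$. Both $U$ and $U^*$ are projective $K$-modules of positive constant rank, so $U\oplus U^*=K^2$. A retraction $r:B_c\to K^2$ would give $c=r(\rho w)=\Delta\,r(w)$. This is impossible, because $c$ is unimodular and $\Delta\in\mathfrak m$. The same argument applies to $W$.

*Stable equivalence.* Let $x,y,u,v$ be a basis of $K^4$, and choose $N\in SL_2(K)$ with first row $(a^2,b^2)$. The automorphism of $K^4$ given by
$$\begin{pmatrix}x&u\\-v&y\end{pmatrix}\longmapsto N\begin{pmatrix}x&u\\-v&y\end{pmatrix}N^{\mathsf T}$$
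fixes the determinant $xy+uv$ and sends $x$ to $c+\Delta^2(u-v)$. It therefore extends to an isomorphism $B_x\oplus Ku\oplus Kv\to B_c\oplus Ku\oplus Kv$. This proves $W\oplus\mathsf H(K)\sim W'\oplus\mathsf H(K)$.

*Inequivalence.* Suppose that $W\sim W'$, and let $\theta:B_x\to B_c$ be the linear part of a right-equivalence. It restricts to an automorphism of $K^2$. Writing $\theta(w)=\lambda w+c_0$ and applying $\rho$, we get $\theta(x)=\lambda c+\Delta c_0$. Thus
$$\theta(x)=\alpha x+\beta y,\qquad\alpha\in\mathfrak m,\quad\beta\in\mathfrak n.$$
Since $\theta(x)$ is unimodular, $\alpha\notin\mathfrak n$ and $\beta\notin\mathfrak m$. In particular, $\alpha,\beta\notin\mathfrak p$.

Now apply $\rho$ to the equality $\theta(x)\theta(y)=xy$ in $P(B_c)$. This gives $\Delta^2\theta(x)\theta(y)=\Delta^2xy$ in $K[x,y]$. Over the fraction field of $K/\mathfrak p$, the linear form $\alpha x+\beta y$ then divides $xy$, although both its coefficients are nonzero. This is a contradiction. ∎

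## 7. Mutations of minimal potentials

Fix a central idempotent $e\in K$, and put $\bar e=1-e$. A potential $W$ on $B$ is *admissible* if $eBe=0$ and $W_2\in P(\bar eB\bar e)$. Every potential is admissible when $e$ lies on no loop and no 2-cycle. Admissibility is preserved by right-equivalence and passes to direct summands.

For admissible $W$, write
$$B=X\oplus Y\oplus B_0,\qquad X=Be,\quad Y=eB,\quad B_0=\bar eB\bar e,$$
with variables $a,b,c$. Put $D=X\otimes Y$, with variable $d$.

For any bimodule $E$, the substitution $d=ab$ embeds $P(D\oplus E)$ into $P(X\oplus Y\oplus E)$. Its image is the product over the cyclic words in which $X$ and $Y$ occur only in blocks $XY$. This follows from the description in the proof of Lemma 3.1 and from Lemma 2.1(a), because a rotation fixing such a word permutes its blocks.

When $E=B_0$, all other cyclic words contribute zero, since $e\bar e=0$. So $W=[W](ab,c)$ for a unique $[W]\in P(D\oplus B_0)$. By admissibility, $[W]$ has no linear term.

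**Definition 7.1** ([11, §7]). The *semi-mutation* of $W$ at $e$ is the admissible potential
$$\widetilde W=[W](d,c)+\langle d,b^*a^*\rangle\quad\text{on}\quad\widetilde B=D\oplus B_0\oplus X^*\oplus Y^*,$$
where $a^*,b^*$ are the variables of $X^*,Y^*$.

**Theorem 7.2.**

(1) *If $k$ is Henselian, then $\mu_eW=(\widetilde W)_{\min}$ defines an involution on the right-equivalence classes of all admissible minimal potentials.*

(2) *For any $k$, the rule $\mu_eW=(\widetilde W)_{\rm red}$ defines an involution on the right-equivalence classes of admissible reduced potentials whose semi-mutation is split.*

The next lemma is essentially contained in [3, §5] and [11, §7]. We include a proof that covers non-reduced potentials.

**Lemma 7.3.** *Let $W$ be admissible. Then $W\sim W'$ implies $\widetilde W\sim\widetilde{W'}$, and $\widetilde{\widetilde W}\sim W\oplus\mathsf H(D)$.*

*Proof.* Semi-mutation is functorial for bimodule isomorphisms. So for the first assertion we may assume that $W'=\phi(W)$, with $\phi$ a unitriangular automorphism of $\widehat T(B)$.

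Put $B^\sharp=B\oplus X^*\oplus Y^*$. The substitution $d=ab$ embeds $\widehat T(\widetilde B)$ into $\widehat T(B^\sharp)$, and $P(\widetilde B)$ into $P(B^\sharp)$. By Lemma 2.1(d), it sends $\widetilde W$ to $W+z_Yz_{X^*}$.

Let $A=\bar e\,\widehat T(B)\,\bar e=\bar e\,\widehat T(D\oplus B_0)$. Then $\phi(X)\subseteq A\otimes X$ and $\phi(Y)\subseteq Y\otimes A$. Extend $\phi$ by the identity on $X^*\oplus Y^*$. By Lemma 2.1(c),
$$\phi(z_{X^*})=(f\otimes1)z_{X^*},\qquad\phi(z_Y)=(1\otimes g)z_Y,$$
where $f:X^*\to X^*\otimes A$ and $g:Y^*\to A\otimes Y^*$ have identity linear parts.

Let $\psi$ be the automorphism of $\widehat T(B^\sharp)$ that fixes $B$ and equals $f,g$ on $X^*,Y^*$. Both $\phi$ and $\psi$ restrict to invertible substitutions of $\widehat T(\widetilde B)$. The composite $\psi^{-1}\phi$ agrees with $\phi$ on $\widehat T(B)$, and it fixes $z_Y$ and $z_{X^*}$. So it carries $\widetilde W$ to $\widetilde{W'}$.

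For the second assertion, the definition gives
$$\widetilde{\widetilde W}=[W](d,c)+\langle d+ab,\,d^*\rangle\quad\text{on }B\oplus D\oplus D^*.$$
Substituting $-a$ for $a$ and $d+ab$ for $d$ turns this into $[W](d+ab,c)+\langle d,d^*\rangle$. By Lemma 3.1, the latter equals $W+\langle d,d^*+r\rangle$ for some series $r$ not involving $d^*$. Substituting $d^*-r$ for $d^*$ gives $W\oplus\mathsf H(D)$. ∎

*Proof of Theorem 7.2.* By Lemma 7.3 and Theorems 5.1 and 4.1, the class of $V=\mu_eW$ depends only on that of $W$.

Write $\widetilde W\sim V\oplus q$, where $q$ is a nondegenerate quadratic potential on a bimodule $C$, trivial in case (1). Both $V\oplus q$ and $V$ are admissible. Since $C$ lies in the image of the Hessian of $V\oplus q$, we have $eC=Ce=0$. So the semi-mutation of $V\oplus q$ is $\widetilde V\oplus q$, and Lemma 7.3 gives
$$\widetilde V\oplus q\;\sim\;\widetilde{\widetilde W}\;\sim\;W\oplus\mathsf H(D).$$

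In case (1), Theorem 5.1 now gives $\mu_eV\sim W$.

In case (2), the right side is split, so $\widetilde V\oplus q$ is split. The image of its Hessian is the sum of $C$ and the image of the Hessian of $\widetilde V$, so the latter is a direct summand too. Setting the variable of $C$ to zero shows that $\widetilde V$ is split. Thus $\mu_eV$ is defined, and Theorem 4.1 gives $\mu_eV\sim W$. ∎

**Example 7.4.** Let $F/k$ be a finite inseparable field extension. Let $K=F\times k\times F$, and let $e$ be the identity of the middle factor. Consider the oriented triangle with $X={}_1F_2$, $Y={}_2F_3$ and $B_0={}_3F_1=Fc$. Let $z\in X\otimes Y=F\otimes_kF$ be the Casimir element of $F$. Then $W=zc$ is a reduced potential.

The Hessian of $\widetilde W$ has image $Fz\oplus Fc$, a bimodule of length two. A nonzero trivial summand would occupy all of it, but $Fz$ is not a direct summand of $F\otimes_kF$. Hence $\widetilde W$ is minimal and not split, so [11, Thm 7.4] does not apply. Theorem 7.2 gives $\mu_eW=\widetilde W$ and $\mu_e\mu_eW\sim W$.
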